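\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\s{\subseteq}
\newcommand\conc{{}^\smallfrown}
\newcommand\br{\blacktriangleright}
\newcommand\stick{\mathord{\overset{\bullet}{|}}}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\pr}{Pr}
\DeclareMathOperator{\pl}{P\ell}

\title{Strongest transformations from anchored colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\mu$ be an infinite regular cardinal. Rinot and Zhang derived the transformation principle $\pl_2(\mu^+,E^{\mu^+}_\mu,\mu)$ from the stick principle, and also from $(\mu^+)^{\aleph_0}=\mu^+$ together with $\clubsuit$ on a nonreflecting stationary set. We give a short self-contained proof that yields $\pl_2(\mu^+,\mu^+,\mu)$ in both cases. The argument from stick rests on an almost disjoint family, and is the same for countable and uncountable $\mu$.

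The method also shortens the proof of their theorem on inaccessible cardinals.
\end{abstract}
\maketitle

\section{Introduction}
In what follows, $\kappa$ is a regular uncountable cardinal and $\chi\le\kappa$ is a cardinal. Shelah's principle $\pr_1(\kappa,\kappa,\kappa,\chi)$ \cite{She88} asks for a coloring $c:[\kappa]^2\rightarrow\kappa$ such that, whenever $\sigma<\chi$ and $\tau<\kappa$, among any $\kappa$ pairwise disjoint sets in $[\kappa]^\sigma$ there are $a<b$ with $c[a\times b]=\{\tau\}$. Galvin \cite{Gal80} obtained the case $(\kappa,\chi)=(\aleph_1,\aleph_0)$ from the continuum hypothesis. Rinot and Zhang lifted his theorem to all successors of regular cardinals, and did so for the following stronger principle.

\begin{defn}[\cite{RZ23a}]\label{pl2}
Let $\Gamma\s\kappa$ be stationary. $\pl_2(\kappa,\Gamma,\chi)$ holds iff some map $\mathbf t:[\kappa]^2\rightarrow[\kappa]^2$ has these two properties:
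\begin{itemize}
\item $\mathbf t(\alpha,\beta)=(\alpha^*,\beta^*)$ implies $\alpha^*\le\alpha<\beta^*\le\beta$;
\item if $\sigma<\chi$ and $\mathcal A\s[\kappa]^\sigma$ consists of $\kappa$ pairwise disjoint sets, then for some club $D\s\kappa$, each pair in $[\Gamma\cap D]^2$ is the constant value of $\mathbf t$ on $a\times b$ for some $(a,b)\in[\mathcal A]^2$.
\end{itemize}
\end{defn}

The principle gets stronger as $\Gamma$ grows. Our purpose is to give a simple proof of their first main theorem, with $\Gamma$ as large as possible.

\begin{thma}
Let $\mu$ be an infinite regular cardinal. Then $\pl_2(\mu^+,\mu^+,\mu)$ holds under either of these hypotheses:
\begin{enumerate}
\item $\stick(\mu^+)$;
\item $(\mu^+)^{\aleph_0}=\mu^+$, and there is a nonreflecting stationary $S\s\mu^+$ for which $\clubsuit(S)$ holds.
\end{enumerate}
\end{thma}

In \cite{RZ23a}, the conclusion is reached with $\Gamma=E^{\mu^+}_\mu$ in Clause~(1), and with $\Gamma=\mu^+$ in Clause~(2).\footnote{All comparisons with \cite{RZ23a}, and all numbered references to it, concern the arXiv version of April 2021.} For Clause~(1), a coloring is built there from a coherent sequence of injections, by a recursion that is analyzed with clubs in $\mu$. The case $\mu=\aleph_0$ needs a separate adaptation of Galvin's proof. Walks on ordinals and elementary submodels then turn the coloring into a transformation. Clause~(2) passes through the proxy principle of Brodsky and Rinot \cite{BR21} and through further results on walks.

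Our starting point is that the conversion step can be dispensed with. If a coloring attains all of its colors using sets $a$ from one bounded part of $\mathcal A$, then it already is a transformation, once its colors are read as pairs. We call such colorings \emph{anchored}.

To get an anchored coloring from stick, we reserve a set for each pair consisting of a guess and a color, and we make these sets almost disjoint. Guessing a set too long to be covered by few members of an almost disjoint family is an idea found in Chen, Garti and Weinert \cite[Theorem~3.1]{CGW20}. Such constructions go back to Hajnal \cite{Haj60}; see also \cite{Che17}.

For Clause~(2), either $\clubsuit(S)$ gives stick outright, or $S\cap E^{\mu^+}_{<\mu}$ is stationary and $\clubsuit$ is not needed. In the latter situation, Shelah \cite{She21} has proved $\pr_1(\mu^+,\mu^+,\mu^+,\mu)$ with no assumption on cardinal arithmetic; see \cite{RZ23b} for a continuation. We do not use his theorem, but we borrow his way of forcing a maximum into the middle part of a walk. He goes on to show that an associated filter is not saturated, using a generic ultrapower in the general case. With $(\mu^+)^{\aleph_0}=\mu^+$ at hand, we replace that analysis by the familiar device of making countably many attempts and merging their counterexamples.

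\medskip

Anchored colorings also give the second main theorem of \cite{RZ23a}.

\begin{thmb}
Let $\kappa$ be inaccessible. Then $\pl_2(\kappa,\kappa,\kappa)$ holds under each of these hypotheses:
\begin{enumerate}
\item $\square(\kappa)$, and $\diamondsuit(S)$ for a stationary $S\s\kappa$ not reflecting at regulars;
\item $\square(\kappa)$ and $\diamondsuit^*(\kappa)$;
\item $\boxtimes^-(\kappa)$ and $\diamondsuit(\kappa)$;
\item $\diamondsuit(S)$ for a nonreflecting stationary $S\s\kappa$, and the existence of a nonreflecting stationary $T\s\reg(\kappa)$.
\end{enumerate}
\end{thmb}

In Clauses (1) and (2), the conclusion in \cite{RZ23a} is the weaker principle $\pl_1(\kappa,\kappa,\kappa)$ (see Remark~\ref{pl1}). For Theorem~B, the combinatorial core is still that of Rinot and Zhang. What we save is the conversion step and the separate construction for Clause~(4). Their negative results and their corollary about $L$ are not revisited here.

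\subsection{Organization of this paper}
Section~\ref{reduction} introduces anchored colorings and proves two short lemmas. Clause~(1) of Theorem~A is proved in Section~\ref{sticksec}, and Clause~(2) in Section~\ref{nonref}. These three sections rely only on textbook facts. Section~\ref{inacc}, on which nothing else depends, proves Theorem~B.

\subsection{Notation and conventions}
We write $E^\kappa_\mu$ for $\{\alpha<\kappa\mid\cf(\alpha)=\mu\}$, and use $E^\kappa_{<\mu}$ and $E^\kappa_{>\mu}$ similarly. $\reg(\kappa)$ is the set of infinite regular cardinals below $\kappa$. Inaccessible means weakly inaccessible. A set $S\s\kappa$ is \emph{nonreflecting} if $S\cap\alpha$ is nonstationary in $\alpha$ for all $\alpha\in E^\kappa_{>\omega}$. For a set of ordinals $C$, let $\acc(C):=\{\alpha\in C\mid\sup(C\cap\alpha)=\alpha>0\}$ and $\nacc(C):=C\setminus\acc(C)$.

For sets of ordinals, $a<b$ means that every element of $a$ is below every element of $b$, and \emph{increasing} refers to this order. The subsets of $\kappa$ of order type $\sigma$ form $[\kappa]^\sigma$, except that $[\kappa]^2$ and $[\mathcal A]^2$, as sets of pairs, consist of increasing ordered pairs.

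A family $\mathcal A$ of nonempty bounded subsets of $\kappa$ is \emph{unbounded} if $\sup\{\min(a)\mid a\in\mathcal A\}=\kappa$. Every family $\mathcal A$ as in Definition~\ref{pl2} is unbounded.

Whenever $\mu$ appears, it is an infinite regular cardinal, $\kappa=\mu^+$, and \emph{small} means of size less than $\mu$. We use without mention that a union of fewer than $\mu$ small sets is small.

\section{From colorings to transformations}\label{reduction}

\begin{defn}
A coloring $c:[\kappa]^2\rightarrow\kappa$ is \emph{$\chi$-anchored} if for every $\sigma<\chi$ and every unbounded $\mathcal A\s[\kappa]^\sigma$, there is $\delta<\kappa$ with the following property. For all $\tau,\epsilon<\kappa$, some $(a,b)\in[\mathcal A]^2$ satisfies
$$a\s\delta,\qquad \min(b)>\epsilon,\qquad c[a\times b]=\{\tau\}.$$
\end{defn}

This is a relative of the unbalanced form of $\pr_1$ that appears in \cite[\S\S5--6]{RZ23a}. An anchored coloring obviously witnesses $\pr_1(\kappa,\kappa,\kappa,\chi)$.

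\begin{lemma}\label{anchor}
If there is a $\chi$-anchored coloring of $[\kappa]^2$, then $\pl_2(\kappa,\kappa,\chi)$ holds.
\end{lemma}
\begin{proof}
Let $c$ be such a coloring, and let $\pi:\kappa\rightarrow[\kappa]^2$ be a bijection. Put $\mathbf t(\alpha,\beta):=\pi(c(\alpha,\beta))$ if this pair $(\alpha^*,\beta^*)$ satisfies $\alpha^*\le\alpha<\beta^*\le\beta$. Put $\mathbf t(\alpha,\beta):=(\alpha,\beta)$ otherwise.

Let $\sigma<\chi$ and let $\mathcal A\s[\kappa]^\sigma$ be unbounded. For $\alpha<\kappa$, let $\delta(\alpha)$ be the ordinal that anchoring provides for $\{a\in\mathcal A\mid\min(a)\ge\alpha\}$. Let $D$ be the club of ordinals closed under $\alpha\mapsto\delta(\alpha)$. Given $(\alpha^*,\beta^*)\in[D]^2$, we get $a,b\in\mathcal A$ with
$$a\s[\alpha^*,\delta(\alpha^*))\s[\alpha^*,\beta^*),\qquad\min(b)>\beta^*,\qquad c[a\times b]=\{\pi^{-1}(\alpha^*,\beta^*)\}.$$
Then $\mathbf t[a\times b]=\{(\alpha^*,\beta^*)\}$.
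\end{proof}

\begin{remark}\label{pl1}
In the principle $\pl_1(\kappa,\kappa,\chi)$ of \cite{RZ21}, the values of $\mathbf t$ carry a third coordinate $\tau^*<\alpha^*$, which must also be attained at will, and $\Gamma\cap D$ is replaced by some stationary set. The proof above gives this principle too, by letting $\pi$ enumerate triples.
\end{remark}

The second lemma is the standard disjointification of an almost disjoint family.

\begin{lemma}\label{disjoint}
Let $\langle Y_\gamma\mid\gamma<\kappa\rangle$ be subsets of $\kappa=\mu^+$ with pairwise small intersections. There are functions $f_\beta:\kappa\rightarrow\kappa$, for $\beta<\kappa$, such that for every $\gamma<\kappa$ and every small $b\s\kappa\setminus(\gamma+1)$, the set
$$\{y\in Y_\gamma\mid f_\beta(y)\neq\gamma\text{ for some }\beta\in b\}$$
is small.
\end{lemma}
\begin{proof}
Given $\beta$, fix an injection $e:\beta\rightarrow\mu$. Among the $\gamma<\beta$ with $y\in Y_\gamma$, let $f_\beta(y)$ be the one with the least $e(\gamma)$; if there are none, let $f_\beta(y):=0$. For $\gamma<\beta$, the points of $Y_\gamma$ that $f_\beta$ does not send to $\gamma$ lie in the small set $\bigcup\{Y_\gamma\cap Y_{\gamma'}\mid \gamma'<\beta,\ e(\gamma')<e(\gamma)\}$. Now take the union over $\beta\in b$.
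\end{proof}

\section{From the stick principle}\label{sticksec}

\begin{defn}[\cite{BGKT78}]
$\stick(\mu^+)$ holds iff there are sets $X_\gamma\s\mu^+$ of size $\mu$, for $\gamma<\mu^+$, such that every cofinal subset of $\mu^+$ includes one of them.
\end{defn}

By a \emph{matrix} we mean an array $\langle x_{i,j}\mid i,j<\mu\rangle$ of nonempty small subsets of $\kappa$ that is increasing with respect to the lexicographic order of the indices. So each row is increasing, and lies entirely below the later rows. A matrix \emph{captures} $\mathcal A$ if each of its entries includes a member of $\mathcal A$.

\begin{lemma}\label{matrices}
Assume $\stick(\mu^+)$. There is a set $\mathcal M$ of at most $\kappa$ matrices such that every unbounded family of small sets is captured by a member of $\mathcal M$.
\end{lemma}
\begin{proof}
Let $\langle X_\gamma\mid\gamma<\kappa\rangle$ witness $\stick(\mu^+)$. By passing to initial segments, assume that $\otp(X_\gamma)=\mu$ for all $\gamma$. We shall use the following twice.
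\begin{itemize}
\item[$(*)$] If $I\s\kappa$ and $\langle z_\xi\mid\xi\in I\rangle$ lists an unbounded family, then there is $\gamma$ such that $X_\gamma\s I$ and $\langle z_\xi\mid\xi\in X_\gamma\rangle$ is increasing.
\end{itemize}
Indeed, the sequence is increasing on some cofinal subset of $I$, and that subset includes some $X_\gamma$.

As in the proof of \cite[Theorem~6.3]{RZ23a}, fix surjections $\psi_\beta:\mu\rightarrow\beta$ for $0<\beta<\kappa$, and let $\langle x_\xi\mid\xi<\kappa\rangle$ list the nonempty sets of the form $\psi_\beta[i]\setminus\alpha$, where $i<\mu$ and $\alpha<\beta<\kappa$. These sets are small. Since $\mu$ is regular, every nonempty small subset of $\kappa$ is included in some $x_\xi$ with the same minimum.

Call $\gamma$ a \emph{row index} if $\langle x_\xi\mid\xi\in X_\gamma\rangle$ is increasing, and then put $u_\gamma:=\bigcup_{\xi\in X_\gamma}x_\xi$. If $X_\eta$ consists of row indices and $\langle u_\gamma\mid\gamma\in X_\eta\rangle$ is increasing, then the rows $\langle x_\xi\mid\xi\in X_\gamma\rangle$, for $\gamma\in X_\eta$, form a matrix. Let $\mathcal M$ be the set of matrices that arise in this way from some $\eta<\kappa$.

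Given an unbounded family $\mathcal A$ of small sets, let $I$ be the set of $\xi$ for which $x_\xi$ includes a member of $\mathcal A$. Let $J$ be the set of row indices $\gamma$ with $X_\gamma\s I$. For each $\epsilon<\kappa$, applying $(*)$ to $\langle x_\xi\mid\xi\in I,\ \min(x_\xi)>\epsilon\rangle$ gives $\gamma\in J$ with $\min(u_\gamma)>\epsilon$. So $(*)$ applies to $\langle u_\gamma\mid\gamma\in J\rangle$, and gives a member of $\mathcal M$ that captures $\mathcal A$.
\end{proof}

\begin{thm}\label{stickthm}
If $\stick(\mu^+)$ holds, then there is a $\mu$-anchored coloring of $[\mu^+]^2$.
\end{thm}
\begin{proof}
Take $\mathcal M$ from Lemma~\ref{matrices}, and list $\mathcal M\times\kappa$ as $\langle(M_\gamma,\tau_\gamma)\mid\gamma<\kappa\rangle$. Let $\delta_\gamma<\kappa$ be the supremum of the union of the entries of $M_\gamma$. Each row of $M_\gamma$ is bounded below $\delta_\gamma$.

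\begin{claim}
One can choose an entry $y^\gamma_i$ in the $i$th row of $M_\gamma$, for all $\gamma<\kappa$ and $i<\mu$, so that the sets $Y_\gamma:=\bigcup_{i<\mu}y^\gamma_i$ have pairwise small intersections.
\end{claim}
\begin{proof}
Whatever the choices, $Y_\gamma$ is a subset of $\delta_\gamma$ whose intersection with any ordinal below $\delta_\gamma$ is small. So only pairs with $\delta_{\gamma'}=\delta_\gamma$ need attention.

We recurse on $\gamma$. Fix an injection $e:\gamma\rightarrow\mu$. For $i<\mu$, the set
$$N_i:=\bigcup\{Y_{\gamma'}\mid\gamma'<\gamma,\ \delta_{\gamma'}=\delta_\gamma,\ e(\gamma')\le i\}$$
has small intersection with any ordinal below $\delta_\gamma$. The $i$th row of $M_\gamma$ is bounded below $\delta_\gamma$ and has $\mu$ pairwise disjoint entries, so one of them misses $N_i$. Let it be $y_i^\gamma$. If $\gamma'<\gamma$ and $\delta_{\gamma'}=\delta_\gamma$, then $Y_\gamma\cap Y_{\gamma'}\s\bigcup_{i<e(\gamma')}y^\gamma_i$, which is small.
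\end{proof}

Apply Lemma~\ref{disjoint} to $\langle Y_\gamma\mid\gamma<\kappa\rangle$, and define
$$c(\alpha,\beta):=\tau_{f_\beta(\alpha)}.$$
Let $\mathcal A$ be an unbounded family of small sets. Pick $M\in\mathcal M$ that captures it, and $\delta<\kappa$ above all the entries of $M$. Given $\tau,\epsilon<\kappa$, find $\gamma$ with $(M_\gamma,\tau_\gamma)=(M,\tau)$, and take any $b\in\mathcal A$ with $\min(b)>\max\{\gamma,\delta,\epsilon\}$. One of the $\mu$ disjoint sets $y^\gamma_i$ misses the small set described in Lemma~\ref{disjoint}, and it includes some $a\in\mathcal A$. Then $a\s\delta$, and $f_\beta(\alpha)=\gamma$ for all $(\alpha,\beta)\in a\times b$. Hence $c[a\times b]=\{\tau\}$.
\end{proof}

Together with Lemma~\ref{anchor}, this proves Clause~(1) of Theorem~A.

\section{From a nonreflecting stationary set}\label{nonref}

\subsection{Walks on ordinals}
We recall the little that we need of Todorcevic's method \cite{Tod07}. A \emph{$C$-sequence} is a sequence $\langle C_\beta\mid\beta<\kappa\rangle$ in which $C_0=\emptyset$, $C_{\beta+1}=\{\beta\}$, and $C_\beta$ is a club in $\beta$ for limit $\beta$. It \emph{avoids} a set $S$ if no $\acc(C_\beta)$ meets $S$.

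For $\alpha<\beta$, the walk from $\beta$ to $\alpha$ starts at $\beta_0:=\beta$ and proceeds by $\beta_{i+1}:=\min(C_{\beta_i}\setminus\alpha)$ until it reaches $\beta_n=\alpha$. Put
\begin{itemize}
\item $\tr(\alpha,\beta):=\langle\beta_i\mid i<n\rangle$;
\item $\rho_0(\alpha,\beta):=\langle\otp(C_{\beta_i}\cap\alpha)\mid i<n\rangle$;
\item $\lambda(\alpha,\beta):=\max_{i<n}\sup(C_{\beta_i}\cap\alpha)$.
\end{itemize}
If the $C$-sequence avoids $\{\gamma\}$ and $0<\gamma<\beta$, then $\lambda(\gamma,\beta)<\gamma$, because the sets $C_{\beta_i}$ are closed.

\begin{lemma}\label{concat}
If $\lambda(\gamma,\beta)<\alpha<\gamma<\beta$, then
$$\tr(\alpha,\beta)=\tr(\gamma,\beta)\conc\tr(\alpha,\gamma),\qquad\rho_0(\alpha,\beta)=\rho_0(\gamma,\beta)\conc\rho_0(\alpha,\gamma),$$
and $\lambda(\alpha,\beta)=\max\{\lambda(\gamma,\beta),\lambda(\alpha,\gamma)\}$.
\end{lemma}
\begin{proof}
For each term $\xi$ of $\tr(\gamma,\beta)$, the set $C_\xi$ misses $[\alpha,\gamma)$. Therefore $C_\xi\cap\alpha=C_\xi\cap\gamma$ and $\min(C_\xi\setminus\alpha)=\min(C_\xi\setminus\gamma)$.
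\end{proof}

\subsection{The coloring}

\begin{thm}\label{nonrefthm}
Suppose that $\kappa=\mu^+$ satisfies $\kappa^{\aleph_0}=\kappa$, and that $S\s E^\kappa_{<\mu}$ is a nonreflecting stationary set. Then there is a $\mu$-anchored coloring of $[\kappa]^2$.
\end{thm}
\begin{proof}
We may assume that $S$ consists of limit ordinals; in particular, $\mu>\aleph_0$. As $S$ is nonreflecting, there is a $C$-sequence that avoids $S$ and has $\otp(C_\beta)=\cf(\beta)$ for all $\beta$. This sequence also avoids $E^\kappa_\mu$, and all terms of every $\rho_0(\alpha,\beta)$ are less than $\mu$. Let $m(\alpha,\beta)$ be the first position at which $\rho_0(\alpha,\beta)$ attains its maximum.

Since $\mu^{\aleph_0}\le\kappa$, splitting $S$ into stationary sets gives a map $h:\kappa\rightarrow{}^\omega\mu$ that takes each value on a stationary subset of $S$. For $k<\omega$, define $o_k:[\kappa]^2\rightarrow\mu$ by
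$$o_k(\alpha,\beta):=h(\xi)(k),\quad\text{where }\xi:=\tr(\alpha,\beta)\bigl(m(\alpha,\beta)+k\bigr).$$
If the walk is too short for $\xi$ to exist, let $o_k(\alpha,\beta):=0$.

The property in the next claim is a form of $\pr_1^+$ from \cite[Definition~4.1]{RZ23a}.

\begin{claim}
There is $k<\omega$ with the following property. For every unbounded family $\mathcal A$ of small sets and every $j<\mu$, there is $\delta<\kappa$ such that for every nonempty small $b\s\kappa\setminus(\delta+1)$, some $a\in\mathcal A$ satisfies $a\s\delta$ and $o_k[a\times b]=\{j\}$.
\end{claim}
\begin{proof}
Otherwise, for each $k<\omega$, let $(\mathcal A_k,j_k)$ be a counterexample. For club many $\gamma<\kappa$, every interval $(\epsilon,\gamma)$ with $\epsilon<\gamma$ includes a member of each $\mathcal A_k$. So the set $G$ of those among them that lie in $S$ and satisfy $h(\gamma)=\langle j_k\mid k<\omega\rangle$ is stationary.

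For $\gamma\in G$, since $\cf(\gamma)<\mu$, there is a small $x_\gamma\s\gamma$ such that $x_\gamma\cap(\epsilon,\gamma)$ includes a member of $\mathcal A_k$ for all $\epsilon<\gamma$ and $k<\omega$. The terms of $\rho_0(\alpha,\gamma)$, as $\alpha$ ranges over $x_\gamma$, are bounded below $\mu$. Fix a single bound $i<\mu$ that works for all $\gamma$ in some cofinal $G'\s G$. Pick $\delta\in E^\kappa_\mu$ with $\sup(G'\cap\delta)=\delta$.

For each $k$, choose a nonempty small $b_k\s\kappa\setminus(\delta+1)$ showing that $\delta$ fails for $(\mathcal A_k,j_k)$. The set $b:=\bigcup_{k<\omega}b_k$ is small, so $\Lambda:=\sup_{\beta\in b}\lambda(\delta,\beta)$ is less than $\delta$. By increasing $i$, we may assume that it also bounds the terms of $\rho_0(\delta,\beta)$ for all $\beta\in b$. Now choose, in this order:
\begin{itemize}
\item $\gamma\in G'\cap\delta$ with $\gamma>\Lambda$ and $\otp(C_\delta\cap\gamma)>i$;
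\item $k<\omega$ such that $m(\gamma,\delta)+k$ is the length of $\tr(\gamma,\delta)$;
\item $a\in\mathcal A_k$ with $a\s x_\gamma$ and $\min(a)>\max\{\Lambda,\lambda(\gamma,\delta)\}$.
\end{itemize}
The last choice is possible because $\gamma\in S$, so that $\lambda(\gamma,\delta)<\gamma$.

Let $(\alpha,\beta)\in a\times b$. Two applications of Lemma~\ref{concat} give
$$\rho_0(\alpha,\beta)=\rho_0(\delta,\beta)\conc\rho_0(\gamma,\delta)\conc\rho_0(\alpha,\gamma),$$
and the same decomposition of $\tr(\alpha,\beta)$. The terms of the two outer pieces are at most $i$, while the middle piece starts with $\otp(C_\delta\cap\gamma)>i$. So the first maximum of $\rho_0(\alpha,\beta)$ is the first maximum of the middle piece. Exactly $k$ positions later comes the first term of $\tr(\alpha,\gamma)$, which is $\gamma$. Hence $o_k(\alpha,\beta)=h(\gamma)(k)=j_k$. Thus $a\s\delta$ and $o_k[a\times b_k]=\{j_k\}$, contrary to the choice of $b_k$.
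\end{proof}

Fix such a $k$. It remains to pass from $\mu$ colors to $\kappa$ colors. (Stretching of this kind is well known for $\pr_1$; see \cite{KRS22} and compare \cite[Lemma~6.1]{RZ23a}.) As $\mu$ is regular, there are subsets $\langle Y_\gamma\mid\gamma<\kappa\rangle$ of $\mu$, each of size $\mu$, with pairwise small intersections. Apply Lemma~\ref{disjoint} to them, and define
$$c(\alpha,\beta):=f_\beta(o_k(\alpha,\beta)).$$
Let $\mathcal A$ be an unbounded family of small sets. For $j<\mu$, let $\delta_j$ be given by the claim for $(\mathcal A,j)$, and put $\delta:=\sup_{j<\mu}\delta_j<\kappa$. Given $\tau,\epsilon<\kappa$, take any $b\in\mathcal A$ with $\min(b)>\max\{\tau,\delta,\epsilon\}$. By Lemma~\ref{disjoint}, some $j\in Y_\tau$ has $f_\beta(j)=\tau$ for all $\beta\in b$. Pick $a\in\mathcal A$ with $a\s\delta_j$ and $o_k[a\times b]=\{j\}$. Then $a\s\delta$ and $c[a\times b]=\{\tau\}$.
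\end{proof}

Recall that $\clubsuit(S)$ provides cofinal sets $X_\delta\s\delta$, for the limit ordinals $\delta\in S$, such that every cofinal $X\s\kappa$ includes $X_\delta$ for stationarily many $\delta\in S$.

\begin{proof}[Proof of Clause~(2) of Theorem~A]
By Lemma~\ref{anchor}, we only need a $\mu$-anchored coloring.

$\br$ If $S\cap E^\kappa_{<\mu}$ is stationary, apply Theorem~\ref{nonrefthm} to this set.

$\br$ Otherwise, every cofinal $X\s\kappa$ includes $X_\delta$ for some $\delta\in S\cap E^\kappa_\mu$. Such an $X_\delta$ has size $\mu$. So $\stick(\mu^+)$ holds, and Theorem~\ref{stickthm} applies.
\end{proof}

\section{Inaccessible cardinals}\label{inacc}

In this section, $\kappa$ is inaccessible. A $C$-sequence is \emph{coherent} if $C_\beta\cap\delta=C_\delta$ whenever $\delta\in\acc(C_\beta)$. The principle $\boxtimes^-(\kappa)$ of \cite{BR17} provides a coherent $C$-sequence such that each cofinal $B\s\kappa$ satisfies $\sup(\nacc(C_\zeta)\cap B)=\zeta$ for stationarily many $\zeta$. For Clauses (1) and (2) of Theorem~B, we use the same two outside results as \cite{RZ23a}.

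\begin{fact}[{\cite[Proposition~3.5]{Rin17}}]\label{guess}
If $\square(\kappa)$ holds, then there is a coherent $C$-sequence such that each club $D\s\kappa$ satisfies $\sup(\nacc(C_\zeta)\cap D)=\zeta$ for some $\zeta>0$.
\end{fact}

\begin{fact}[Inamdar and Rinot \cite{IR23}]\label{onto}
Assume $\diamondsuit^*(\kappa)$, or $\diamondsuit(S)$ for a stationary $S\s\kappa$ not reflecting at regulars. Then there is $d:[\kappa]^2\rightarrow\kappa$ such that for each stationary $\Delta\s\kappa$, some $\nu<\kappa$ satisfies $\{d(\nu,\gamma)\mid\gamma\in\Delta,\ \gamma>\nu\}=\kappa$.
\end{fact}

Say that $e:\kappa\rightarrow\kappa$ is \emph{onto for $\mathcal A$} if $\{b\in\mathcal A\mid e[b]=\{\tau\}\}$ is unbounded for every $\tau<\kappa$. The counting argument in the next lemma is that of \cite[Theorem~5.2]{RZ23a}.

\begin{lemma}\label{paint}
Assume $\kappa^{<\kappa}=\kappa$. Let $\mathcal E$ be a set of at most $\kappa$ functions such that, for all $\sigma<\kappa$ and unbounded $\mathcal A\s[\kappa]^\sigma$, some $e\in\mathcal E$ is onto for $\mathcal A$. Then there is a $\kappa$-anchored coloring of $[\kappa]^2$.
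\end{lemma}
\begin{proof}
List the members of $\mathcal E$ as $e_\theta$, where $\theta$ ranges over the infinite cardinals below $\kappa$, so that each occurs cofinally often. List the pairs consisting of a bounded subset of $\kappa$ and an ordinal below $\kappa$ as $\langle(x_\xi,\tau_\xi)\mid\xi<\kappa\rangle$. Let $x(\theta,\beta)$ be $x_{e_\theta(\beta)}$ if this set has size at most $\theta^+$, and $\emptyset$ otherwise. Put $c(\alpha,\beta):=\tau_{e_\theta(\beta)}$ for the least $\theta$ with $\alpha\in x(\theta,\beta)$, and $c(\alpha,\beta):=0$ if there is no such $\theta$.

Given an unbounded $\mathcal A\s[\kappa]^\sigma$, pick $\theta>\sigma$ such that $e_\theta$ is onto for $\mathcal A$. Let $x$ be the union of $\theta^+$ pairwise disjoint members of $\mathcal A$, and fix $\delta<\kappa$ with $x\s\delta$. Given $\tau,\epsilon<\kappa$, find $\xi$ with $(x_\xi,\tau_\xi)=(x,\tau)$, and $b\in\mathcal A$ with $\min(b)>\max\{\delta,\epsilon\}$ and $e_\theta[b]=\{\xi\}$. The set $\bigcup\{x(\theta',\beta)\mid\theta'<\theta,\ \beta\in b\}$ has size at most $\theta$, so it misses some $a\in\mathcal A$ with $a\s x$. Then $c[a\times b]=\{\tau\}$.
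\end{proof}

Given a $C$-sequence, let $\ell_\eta(\beta)$ be the last term of $\tr(\eta,\beta)$ if $\eta<\beta$, and $0$ otherwise. For an unbounded $\mathcal A\s[\kappa]^\sigma$, put
$$\Delta_\eta:=\bigl\{\gamma\in(\eta,\kappa)\bigm|\{b\in\mathcal A\mid\ell_\eta[b]=\{\gamma\}\}\text{ is unbounded}\bigr\},$$
and call the elements of $\bigcup_{\eta<\kappa}\Delta_\eta$ \emph{visible}. Clause~(b) below adapts \cite[Lemma~3.16]{RZ23a}.

\begin{lemma}\label{visible}
Let $\sigma<\kappa$, and let $\mathcal A\s[\kappa]^\sigma$ be unbounded.
\begin{itemize}
\item[(a)] If the $C$-sequence avoids $S\cup T$, where $T\s\reg(\kappa)$ is stationary, then all large enough limit ordinals in $S$ are visible.
\item[(b)] If the $C$-sequence is coherent, then for every large enough limit $\zeta<\kappa$, there is $\epsilon'<\zeta$ such that all limit ordinals in $\nacc(C_\zeta)$ above $\epsilon'$ are visible.
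\end{itemize}
\end{lemma}
\begin{proof}
Following \cite{Rin14}, for a limit $\delta<\beta$, let $\lambda_2(\delta,\beta)$ be the largest ordinal below $\delta$ of the form $\sup(C_\xi\cap\delta)$ with $\xi$ a term of $\tr(\delta,\beta)$, or $0$ if there is none. If the $C$-sequence avoids $\{\delta\}$ or is coherent, then
\begin{equation}\label{ineq}\tag{$\dagger$}
\lambda_2(\delta,\beta)<\gamma<\delta\implies\lambda(\gamma,\beta)\le\max\{\lambda_2(\delta,\beta),\lambda(\gamma,\delta)\}.
\end{equation}
When $\lambda(\delta,\beta)<\delta$, this is Lemma~\ref{concat}. Otherwise, the last term $\xi$ of $\tr(\delta,\beta)$ has $\delta\in\acc(C_\xi)$, and no earlier term does. The walk from $\beta$ to $\gamma$ then follows $\tr(\delta,\beta)$ down to $\xi$. Since $C_\xi\cap\delta=C_\delta$, it continues like the walk from $\delta$ to $\gamma$, and \eqref{ineq} follows.

In case (b), let $T$ be the set of all limit ordinals below $\kappa$. In both cases, for $\delta\in T\cap E^\kappa_{>\sigma}$, choose $b_\delta\in\mathcal A$ with $\min(b_\delta)>\delta$. By Fodor's lemma, $\sup_{\beta\in b_\delta}\lambda_2(\delta,\beta)$ has a constant value $\epsilon$ for $\delta$ in some stationary set $T'$.

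We claim that a limit ordinal $\gamma>\epsilon$ is visible as soon as $\lambda(\gamma,\delta)<\gamma$ for cofinally many $\delta\in T'$. Indeed, some $\eta\in C_\gamma$ exceeds $\max\{\epsilon,\lambda(\gamma,\delta)\}$ for cofinally many $\delta\in T'$. For those $\delta$ and all $\beta\in b_\delta$, \eqref{ineq} gives $\lambda(\gamma,\beta)<\eta$, so that $\tr(\eta,\beta)=\tr(\gamma,\beta)\conc\langle\gamma\rangle$. Thus $\gamma\in\Delta_\eta$.

Clause~(a) is now immediate. For Clause~(b), let $\zeta>\epsilon$ be a limit ordinal. Fix $\epsilon'\in[\epsilon,\zeta)$ such that $\lambda_2(\zeta,\delta)\le\epsilon'$ for cofinally many $\delta\in T'$. For those $\delta$ and any limit $\gamma\in\nacc(C_\zeta)$ above $\epsilon'$, \eqref{ineq} gives $\lambda(\gamma,\delta)\le\max\{\epsilon',\sup(C_\zeta\cap\gamma)\}<\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Each of the hypotheses implies $\kappa^{<\kappa}=\kappa$. By Lemmas \ref{anchor} and \ref{paint}, it suffices to find a suitable $\mathcal E$. Below, $\mathcal A$ is an arbitrary unbounded subfamily of some $[\kappa]^\sigma$ with $\sigma<\kappa$, and functions take the value $0$ wherever their defining formula does not apply.

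$\br$ For Clauses (1) and (2), walk along the sequence of Fact~\ref{guess}, and take $d$ from Fact~\ref{onto}. Let $\mathcal E$ consist of the functions $e_{\nu,\eta}(\beta):=d(\nu,\ell_\eta(\beta))$, for $\nu,\eta<\kappa$. By Lemma~\ref{visible}(b), every club contains a visible ordinal. So, by Fodor's lemma, some $\Delta_\eta$ is stationary. If $\nu$ is given by Fact~\ref{onto} for $\Delta_\eta$, then $e_{\nu,\eta}$ is onto for $\mathcal A$.

$\br$ For Clause~(3), walk along a $\boxtimes^-(\kappa)$-sequence and put $S:=\kappa$. For Clause~(4), walk along a $C$-sequence that avoids the nonreflecting set $S\cup T$. By $\diamondsuit(S)$, there are functions $g_\gamma:\gamma\rightarrow\gamma$ such that each $g:\kappa\rightarrow\kappa$ extends $g_\gamma$ for stationarily many $\gamma\in S$. Let $\mathcal E$ consist of the functions $e_\eta(\beta):=g_{\ell_\eta(\beta)}(\eta)$, for $\eta<\kappa$.

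Suppose that no $e_\eta$ is onto for $\mathcal A$, and let $g(\eta)$ be a color witnessing this for $e_\eta$. By Lemma~\ref{visible}, some $\gamma$ with $g_\gamma\s g$ is visible, say $\gamma\in\Delta_\eta$. Then $e_\eta[b]=\{g_\gamma(\eta)\}=\{g(\eta)\}$ for an unbounded family of $b\in\mathcal A$, contrary to the choice of $g(\eta)$.
\end{proof}

\end{document}
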